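\documentclass[10pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\S{{\mathcal S}}

\title{Good and Bad Subsequences of Weighted Ergodic Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
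LaVictoire showed that probability measures on $\Z$ whose Fourier transforms tend to 0 locally uniformly on $(0,1)$ have a subsequence which obeys the pointwise ergodic theorem in $L^1$. We extend this to every countable group, amenable or not, with weak type constant $2+\epsilon$, where 2 is optimal. On $\Z$ we weaken the hypothesis: it is enough that the limiting heights of the peaks of the transforms be square summable, and the square is sharp. We also prove LaVictoire's conjecture that pointwise decay of the transforms is not enough. In fact, there is an increasing sequence of integers whose averages obey the mean ergodic theorem, while every subsequence of these averages is strongly sweeping out.
\end{abstract}

\section{Introduction}
Norm convergence of a sequence of functions gives almost everywhere convergence along a subsequence. For a sequence of averaging operators, it is a much more delicate matter whether one subsequence can serve for all functions at once. We study this question for the averages
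$$\mu_nf(x):=\sum_{j\in\Z}\mu_n(j)f(\tau^jx),$$
where the $\mu_n$ are probability measures on $\Z$, and $(X,\F,m,\tau)$ is a dynamical system, that is, an invertible measure-preserving transformation of a probability space. Write $e(\gamma)=e^{2\pi i\gamma}$ and $\hat\mu(\gamma)=\sum_j\mu(j)e(j\gamma)$. The averages converge in norm to $\int f\,dm$ in all ergodic systems exactly when
\begin{equation}\label{mean}
\hat\mu_n(\gamma)\to0\qquad\text{for every }\gamma\in(0,1).
\end{equation}
Under a uniform version of (\ref{mean}), Bellow, Jones and Rosenblatt \cite{BJR} found a subsequence which converges a.e. for all $f\in L^p$, $p>1$. The endpoint is the main theorem of LaVictoire \cite{LaV}:
\begin{theorem}[LaVictoire]\label{old}
If $\sup_\gamma|(1-e(\gamma))\hat\mu_n(\gamma)|\to0$, then some subsequence $\{\mu_{n_k}\}$ satisfies a weak type $(1,1)$ maximal inequality, and $\mu_{n_k}f$ converges a.e. for every dynamical system and every $f\in L^1$.
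\end{theorem}
As noted in \cite{LaV}, the proof extends to finitely generated abelian groups. For amenable groups, every F{\o}lner sequence has a good subsequence by Lindenstrauss's theorem \cite{Lin} (see also \cite{CXZ}). Bikram, Kundu, Hariharan and Saha \cite{BKHS} recently proved the same for Reiter sequences, that is, under asymptotic invariance in $L^1$ norm. Their result also covers locally compact groups and noncommutative spaces, which we do not consider.

Our first result needs neither amenability nor invariance in $L^1$ norm. Let $G$ be a countable group. An \emph{action} will mean a measure-preserving action of $G$ on a $\sigma$-finite space $(X,\F,m)$. We write $U_sf(x)=f(sx)$ and $\mu f=\sum_s\mu(s)U_sf$.
\begin{definition}
Let $\Delta(\mu,s)$ be the supremum, over all actions, of the norm of $\mu(I-U_s)$ on $L^2(X)$. Probability measures $\mu_n$ on $G$ have \emph{asymptotically trivial transforms} if $\Delta(\mu_n,s)\to0$ for each $s\in G$.
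\end{definition}
The elements $s$ with $\Delta(\mu_n,s)\to0$ form a subgroup, so it suffices to test generators. On $\Z$, the spectral theorem shows that this is the hypothesis of Theorem \ref{old}, whose name we have kept from \cite{LaV}. Since $\Delta(\mu,s)\le\|\mu-\delta_s*\mu\|_1$, left F{\o}lner and Reiter sequences qualify as well.
\begin{theorem}\label{groups}
Let $\{\mu_n\}$ have asymptotically trivial transforms on a countable group $G$, and let $\epsilon>0$. There is a subsequence $\{n_k\}$ such that, for every action, every $f\in L^1(X)$ and every $\lambda>0$,
$$m\{x:\sup_k|\mu_{n_k}f(x)|>\lambda\}\le\frac{2+\epsilon}{\lambda}\|f\|_1.$$
When $m(X)=1$, $\mu_{n_k}f$ converges a.e. to the conditional expectation of $f$ on the invariant sets. The number $2$ cannot be lowered, even for $G=\Z$.
\end{theorem}
\begin{corollary}\label{walks}
The conclusions of Theorem \ref{groups} hold for
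\begin{itemize}
\item[(a)] the convolution powers $\mu_n=\kappa^{*n}$ of any probability measure $\kappa$ whose support contains the identity and generates $G$;
\item[(b)] the measures $\mu_n=\frac12(\sigma_n+\sigma_{n+1})$ on a free group of finite rank $r\ge2$, where $\sigma_n$ is uniform on the sphere of radius $n$.
\end{itemize}
\end{corollary}
\begin{remark}
The full sequence in (b) converges a.e. for $f\in L^p$, $p>1$, by Nevo and Stein \cite{NS}, and for $f\in L\log L$ by Bufetov \cite{Buf}. Tao \cite{Tao} showed that it can diverge for $f\in L^1$. Thus a single sparse set of radii removes that obstruction in all actions.
\end{remark}

We now return to $\Z$. LaVictoire conjectured \cite[Conjecture 1.6]{LaV} that there are probability measures which satisfy (\ref{mean}) but have no subsequence that is good in $L^1$. (An example with complex weights is proposed in \cite[Proposition 1.5]{LaV}; we make no use of it.) We prove the conjecture, with unweighted averages along a sequence of integers, and with divergence for indicator functions. In particular, (\ref{mean}) does not yield a good subsequence in any $L^p$, $1\le p\le\infty$.
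\begin{theorem}\label{sweep}
There are positive integers $a_1<a_2<\cdots$ such that the measures $\mu_N=\frac1N\sum_{j\le N}\delta_{a_j}$ satisfy (\ref{mean}) and have the following property. For every subsequence $\{N_k\}$, every non-atomic ergodic dynamical system and every $\epsilon>0$, there is a set $E$ with $m(E)<\epsilon$ and
$$\limsup_{k\to\infty}\mu_{N_k}1_E=1,\qquad\liminf_{k\to\infty}\mu_{N_k}1_E=0\qquad\text{a.e.}$$
\end{theorem}

Some uniformity is therefore needed, and it remains to ask how much.
\begin{definition}
The \emph{peak profile} of a sequence $\{\mu_n\}$ of probability measures on $\Z$ is the function
$$h(\gamma):=\limsup_{n\to\infty,\ \beta\to\gamma}|\hat\mu_n(\beta)|=\inf_{N,\,\delta>0}\ \sup\{|\hat\mu_n(\beta)|:n\ge N,\ \|\beta-\gamma\|_\T<\delta\}$$
on $\T$, where $\|\cdot\|_\T$ is the distance to the nearest integer. We put $\|h\|_2:=(\sum_{\gamma\in\T}h(\gamma)^2)^{1/2}$.
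\end{definition}
We always have $h(0)=1$, and the hypothesis of Theorem \ref{old} says that $h$ vanishes everywhere else. It turns out that $h$ may be nonzero on a dense set.
\begin{theorem}\label{threshold}
(a) If $\|h\|_2<\infty$, there is a subsequence such that, for every action of $\Z$, every $f\in L^1(X)$ and every $\lambda>0$,
$$m\{x:\sup_k|\mu_{n_k}f(x)|>\lambda\}\le C\|h\|_2\,\lambda^{-1}\|f\|_1,$$
with $C$ absolute. When $m(X)=1$, $\mu_{n_k}f$ converges a.e.

(b) Let $\Psi:[0,1]\to[0,\infty)$ satisfy $\Psi(0)=0$ and $\Psi(t)=o(t^2)$ as $t\to0$. There are probability measures satisfying (\ref{mean}) and $\sum_\gamma\Psi(h(\gamma))<\infty$ with the following property. For every subsequence and every non-atomic ergodic dynamical system, some $f\in L^1$ has $\limsup_k\mu_{n_k}f=\infty$ a.e.
\end{theorem}
\begin{remark}
Part (a) does not assume (\ref{mean}). For $N$ peaks it gives the constant $C\sqrt N$, familiar from the multi-frequency Calder\'on-Zygmund decomposition of Nazarov, Oberlin and Thiele \cite{NOT}. The averages along the primes have $h\in\ell^p$ for every $p>2$, and they have no good subsequence in $L^1$ by \cite{LaV2}; they do not, however, satisfy (\ref{mean}). Theorem \ref{threshold} is sharp as a condition on the size of $h$. We do not claim that $\|h\|_2<\infty$ is necessary for an individual sequence.
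\end{remark}

\section{Positive Result: Arbitrary Countable Groups}
As in \cite{LaV}, where the idea is traced to \cite{STW}, we split $f$ into pieces which are small, intermediate or large relative to the $k$th measure. The small pieces are controlled in $L^2$, in the manner of Fefferman \cite{CF} and Christ \cite{MC}. A general group has no Calder\'on-Zygmund cubes, so we produce the pieces by moving the mass of $f$ greedily until its height is at most $\lambda$, and we sort them by how long they take to settle. This is a variant of the filling scheme of Chacon and Ornstein \cite{CO}; similar greedy transports appear in \cite{HP}.

List $G$ as $s_1,s_2,\dots$, starting with the identity and allowing repetitions if $G$ is finite. Let $B_N=\{s_1,\dots,s_N\}$.
\begin{lemma}\label{fill}
Let $0\le f\in L^1(X)$ and $\lambda>0$. There are functions $u_i\ge0$ such that
$$f_i:=U_{s_i}^{-1}u_i,\qquad r_N:=f-\sum_{i\le N}f_i,\qquad g_N:=\sum_{i\le N}u_i,\qquad g:=\sum_iu_i$$
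satisfy $r_N\ge0$, $g\le\lambda$, $\|g\|_1\le\|f\|_1$, and
\begin{equation}\label{full}
B_N^{-1}\{r_N>0\}\subset\{g_N=\lambda\}.
\end{equation}
\end{lemma}
\begin{proof}
Start from $r_0=f$ and $g_0=0$, and set $u_i=\min(U_{s_i}r_{i-1},\ \lambda-g_{i-1})$. By induction, $u_i\ge0$, $r_i\ge0$ and $g_i\le\lambda$. Also $\|g\|_1=\sum_i\|f_i\|_1\le\|f\|_1$. Suppose that $i\le N$ and $r_N(s_ix)>0$. Then $r_{i-1}(s_ix)-u_i(x)=r_i(s_ix)>0$. Hence the minimum defining $u_i(x)$ is its second entry, and $g_N(x)=g_i(x)=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $0<\epsilon<1$, $\epsilon_k=2^{-k}\epsilon$, $L_k=\lceil1/\epsilon_k\rceil$ and $M_0=0$. Given $M_{k-1}$, choose $n_k>n_{k-1}$ so that $\nu_k:=\mu_{n_k}$ satisfies
\begin{equation}\label{decay}
\sum_{i\le M_{k-1}}\Delta(\nu_k,s_i)^2\le\epsilon^2\epsilon_k.
\end{equation}
Then choose integers $M_{k-1}<D_{k,0}<D_{k,1}<\dots<D_{k,L_k}=:M_k$ with
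$$\nu_k(G\setminus B_{D_{k,0}})\le\epsilon_k,\qquad(B_{D_{k,l}}\cup B_{D_{k,l}}^{-1})^{2L_k+1}\subset B_{D_{k,l+1}}\quad(0\le l<L_k).$$
This fixes the subsequence. We will show that, for every action and every $f\ge0$,
\begin{equation}\label{goal}
m\{\sup_k\nu_kf>2+\epsilon\}\le(1+4\epsilon)\|f\|_1.
\end{equation}
The maximal inequality follows by scaling and renaming $\epsilon$.

Apply Lemma \ref{fill} with $\lambda=1$. To reach the constant 2, we must avoid charging the same mass both to the exceptional set and to the intermediate pieces. Two uses of the pigeonhole principle arrange this.

First, for each $k$ there is an $l<L_k$ such that $D_k:=D_{k,l}$ and $N_k:=D_{k,l+1}$ satisfy
\begin{equation}\label{window}
\sum_{D_k<i\le N_k}\|f_i\|_1\le\epsilon_k\|f\|_1.
\end{equation}
Put $N_0=0$, $C_k=B_{D_k}\cup B_{D_k}^{-1}$ and $R_k=\{r_{N_k}>0\}$. The sets $C_k$ increase with $k$, and $N_{k-1}\le M_{k-1}<D_k$.

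Second, by (\ref{full}), the increasing sets $C_k^{2p+1}R_k$, $0\le p\le L_k$, all lie in $\{g_{N_k}=1\}$, which has measure at most $\|f\|_1$. So for some $p<L_k$, the set $W_k:=C_k^{2p+1}R_k$ satisfies $m(C_k^2W_k\setminus W_k)\le\epsilon_k\|f\|_1$. Let $W=\bigcup_kW_k$ and $W^+=\bigcup_kC_k^2W_k$. Since $g=1$ on $W$,
\begin{equation}\label{exc}
m(W^+)\le\int_Wg\,dm+\epsilon\|f\|_1.
\end{equation}
Let $\nu_k'$ be the restriction of $\nu_k$ to $C_k$, and fix $x\notin W^+$.

\emph{Large pieces.} We have $\nu_k'r_{N_k}(x)=0$, because $tx\in R_k$ with $t\in C_k$ would put $x$ in $W_k$.

\emph{Intermediate pieces.} Let $N_{k-1}<i\le D_k$ and $t\in C_k$. Then $f_i(tx)=u_i(z)$, where $z=s_i^{-1}tx$. We claim that $u_i(z)=0$ if $z\in W$. If $z\in W_j$ with $j<k$, then $g_{N_j}(z)=1$ and $i>N_j$, so $u_i(z)=0$. If $z\in W_j$ with $j\ge k$, then $x=t^{-1}s_iz\in C_j^2W_j$, which we have excluded. Hence, at $x$, the function $\nu_k'\sum_{N_{k-1}<i\le D_k}f_i$ agrees with
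$$p_k:=\nu_k'\sum_{N_{k-1}<i\le D_k}U_{s_i}^{-1}(u_i1_{X\setminus W}),\qquad\text{and}\qquad\sum_k\|p_k\|_1\le\int_{X\setminus W}g\,dm.$$
By (\ref{window}), the leftover term $q_k:=\nu_k'\sum_{D_k<i\le N_k}f_i+(\nu_k-\nu_k')f$ has $\|q_k\|_1\le2\epsilon_k\|f\|_1$.

\emph{Small pieces.} Since $u_i=U_{s_i}f_i$,
$$\nu_k\sum_{i\le N_{k-1}}f_i=\nu_kg_{N_{k-1}}+c_k\le1+c_k,\qquad c_k:=\sum_{i\le N_{k-1}}\nu_k(I-U_{s_i})f_i.$$
As $0\le f_i\le1$, we have $\sum_i\|f_i\|_2^2\le\|f\|_1$. So (\ref{decay}) and the Cauchy-Schwarz inequality give $\|c_k\|_2^2\le\epsilon^2\epsilon_k\|f\|_1$.

We have shown that $\nu_kf\le1+c_k+p_k+q_k$ outside $W^+$. By (\ref{exc}) and Chebyshev's inequality,
\begin{align*}
m\{\sup_k\nu_kf>2+\epsilon\}&\le m(W^+)+\sum_k\|p_k+q_k\|_1+\epsilon^{-2}\sum_k\|c_k\|_2^2\\
&\le\int_Wg\,dm+\int_{X\setminus W}g\,dm+4\epsilon\|f\|_1.
\end{align*}
This proves (\ref{goal}).

Now let $m(X)=1$. For $\varphi\in L^2$ and $s\in G$, (\ref{decay}) gives $\sum_k\|\nu_k(I-U_s)\varphi\|_2^2<\infty$, so $\nu_k(I-U_s)\varphi\to0$ a.e. Such coboundaries and the invariant functions span a dense subspace of $L^2$, and hence of $L^1$. The maximal inequality extends a.e. convergence, with the stated limit, to all of $L^1$.

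Finally, let $\mu_n$ be uniform on $[n^2,n^2+n)\cap\Z$, and let $\Z$ act on itself. For $n<n'$, put $L=n'^2-n^2$ and $f=1_{[0,L)}$. Then $\mu_nf=1$ on $[-n^2,L-n^2-n]$, and $\mu_{n'}f=1$ on the disjoint interval $[-n'^2,-n^2-n']$. Together these contain $2L-n-n'+2$ points. Letting $n'\to\infty$, we see that no subsequence has weak type constant less than 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{walks}]
In case (b), put $\kappa=\sigma_1$. Let $P=\sum_t\kappa(t)U_t$. For $v\in L^2$,
$$\sum_t\kappa(t)\|v-U_t^*v\|_2^2=2\,\mathrm{Re}\langle(I-P^*)v,v\rangle.$$
Taking $v=\mu_n^*\varphi$, where $\mu_n^*$ is the adjoint operator, we obtain $\kappa(s)\|\mu_n(I-U_s)\|^2\le2\|\mu_n(I-P)\|$. It therefore suffices to show that $\|\mu_n(I-P)\|\to0$, uniformly over all actions.

(a) Write $P=\alpha I+(1-\alpha)Q$, with $0<\alpha<1$ depending only on $\kappa$ and $Q$ a contraction. Then $P^n=\sum_jb_n(j)Q^j$ for a binomial distribution $b_n$, and $\|P^n(I-P)\|\le\|b_n-b_{n+1}\|_1\to0$.

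(b) Let $q=2r-1$. Here $P$ is self-adjoint, and $\sigma_n$ acts as $p_n(P)$, where $p_0=1$, $p_1=x$ and $qp_{n+1}+p_{n-1}=(q+1)xp_n$. For $|x|<1$, both roots of $qz^2-(q+1)xz+1$ lie in the open unit disc. So $p_n\to0$ locally uniformly on $(-1,1)$. On the spectrum of $P$ we have $|p_n|\le1$. The sums $v_n=p_n+p_{n+1}$ satisfy $v_0=1+x$ and $qv_n+v_{n-1}=(q+1)(1+x)p_n$, so by induction $|v_n|\le2(1+x)$ on the spectrum. Hence $(1-x)v_n(x)\to0$ uniformly on the union of all these spectra.
\end{proof}

\section{Negative Result: Sweeping Out Along Every Subsequence}
In this section we prove Theorem \ref{sweep}. A standard route to sweeping out is to find a frequency at which several of the transforms take prescribed values near the unit circle (compare \cite{ABJ}). We need such frequencies for arbitrarily large finite subsets of every subsequence, and yet no nonzero frequency may serve infinitely many indices. The family of sets introduced by Schreier \cite{Sch} reconciles these demands. We pass from weights to a sequence of integers by random selection, in the spirit of \cite{Bou}.

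Let $\S$ be the family of nonempty finite sets $F\subset\{2,3,\dots\}$ with $|F|\le\min F$, and let $\S_n=\{F\in\S:\max F=n\}$. Write $H\preceq F$ if $H$ is a nonempty initial segment of $F$. In that case $H\in\S$ and $\min H=\min F$. Thus $\S$ has no infinite strictly increasing chain for $\preceq$.

Let $J_n=2^{n^2}$ and $Q_1=1$. For $n=2,3,\dots$ in turn, list $\S_n$ in any order and assign an integer $q_F$ to each member. The first receives $n^2J_{n-1}Q_{n-1}$, and each later one receives $n^2$ times the preceding value. Call the last value $Q_n$. Each of these integers divides the next, $\log(J_nQ_n)=O(4^n)$, and comparison with a geometric series gives
\begin{equation}\label{tail}
\sum_{H\in\S:\,\max H>n}\frac{\max H}{q_H}\le\frac1{J_nQ_n}.
\end{equation}
\begin{lemma}\label{digits}
Let $d_H$ be integers with $\sum_{\max H\le n}d_H/q_H\in\Z$. If $|d_H|<n^2$ for all $H\in\S_n$, then $d_H=0$ for all $H\in\S_n$.
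\end{lemma}
\begin{proof}
Otherwise, take the last $H\in\S_n$ with $d_H\ne0$, and let $q$ be the integer preceding $q_H$ (which is $Q_{n-1}$ if $H$ comes first). Multiplying the sum by $q$, we find that $q_H/q$ divides $d_H$. But $q_H/q\ge n^2$.
\end{proof}

Set $\gamma_F=\sum_{H\preceq F}1/q_H$. With the Fej\'er kernel $K_M(t)=\sum_{|c|<M}(1-|c|/M)e(ct)\ge0$, define
$$\nu_n(x)=\frac1{Q_n}\prod_{F\in\S_n}K_{\min F}\left(\frac{|F|}{\min F}-\gamma_Fx\right),\qquad0\le x<Q_n.$$
Expanding the product gives the frequencies $\sum_{F\in\S_n}c_F\gamma_F$ with $|c_F|<\min F$. In such a sum the coefficient of $1/q_F$, for $F\in\S_n$, is $c_F$. By Lemma \ref{digits}, these frequencies are therefore distinct mod 1. It follows that $\nu_n$ is a probability measure, that
\begin{equation}\label{peak}
\hat\nu_n(\gamma_F)=\left(1-\frac1{\min F}\right)e\left(\frac{|F|}{\min F}\right)\qquad(F\in\S_n),
\end{equation}
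and that
\begin{equation}\label{spec}
\Big|\hat\nu_n\Big(\sum_{F\in\S_n}c_F\gamma_F\Big)\Big|\le\exp\Big(-\sum_{F\in\S_n}\frac{|c_F|}{\min F}\Big)\qquad(|c_F|<\min F),
\end{equation}
while $\hat\nu_n$ vanishes at all other points of $Q_n^{-1}\Z$.

Put $a_1=1$ and $a_2=2$. For $n\ge2$ and $J_{n-1}<j\le J_n$, put $a_j=jQ_n+b_j$, where the $b_j$ are independent and $b_j$ has law $\nu_n$. The sequence $a_j$ is strictly increasing, and $a_j<2J_nQ_n$ for $j\le J_n$.

Let $J_{n-1}<N\le J_n$. The function $\hat\mu_N-\E\hat\mu_N$ has Lipschitz constant $O(J_nQ_n)$. Hoeffding's inequality, applied at the points of a net, shows that its supremum exceeds $\eta$ with probability $O_\eta(J_nQ_ne^{-c\eta^2N})$. Since $\log(J_nQ_n)=o(N)$, these probabilities are summable in $N$. So we may fix a realization with $\|\hat\mu_N-\E\hat\mu_N\|_\infty\to0$. As $J_{n-2}/N\to0$, we then have, uniformly in $\gamma$,
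\begin{equation}\label{blocks}
\hat\mu_N(\gamma)=\frac{\hat\nu_{n-1}(\gamma)}N\sum_{J_{n-2}<j\le J_{n-1}}e(jQ_{n-1}\gamma)+\frac{\hat\nu_n(\gamma)}N\sum_{J_{n-1}<j\le N}e(jQ_n\gamma)+o(1).
\end{equation}

\begin{lemma}
The measures $\mu_N$ satisfy (\ref{mean}).
\end{lemma}
\begin{proof}
Suppose that $\hat\mu_N(\gamma)\not\to0$. By (\ref{blocks}) and the bound for geometric sums, there are $\eta\in(0,1)$ and an infinite set $\mathcal N$ such that
$$|\hat\nu_n(\gamma)|\ge\eta\quad\text{and}\quad\|Q_n\gamma\|_\T\le\frac1{2\eta J_{n-1}}\qquad(n\in\mathcal N).$$
Let $\beta_n$ be the point of $Q_n^{-1}\Z$ nearest to $\gamma$, so that $|\gamma-\beta_n|=o(1/Q_n)$. Since $\nu_n$ is supported in $[0,Q_n)$, we have $|\hat\nu_n(\beta_n)|\ge\eta/2$ for large $n\in\mathcal N$. By (\ref{spec}),
$$\beta_n\equiv\sum_{F\in\S_n}c_F^n\gamma_F\pmod 1,\qquad\text{where}\qquad\sum_{F\in\S_n}\frac{|c_F^n|}{\min F}\le A:=\log(2/\eta).$$
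Take $n<n'$ in $\mathcal N$, with $n$ large. Then $\beta_{n'}\equiv\sum_Hd_H/q_H$, where
$$d_H=\sum_{F\in\S_{n'}:\,H\preceq F}c_F^{n'},\qquad|d_H|\le A\min H.$$
By (\ref{tail}), the terms with $\max H>n$ contribute $o(1/Q_n)$. Also $\beta_{n'}-\beta_n=o(1/Q_n)$. Both estimates are uniform in $n'>n$. So the number
$$\sum_{\max H\le n}\frac{d_H}{q_H}-\sum_{F\in\S_n}c_F^n\gamma_F$$
lies in $Q_n^{-1}\Z$ and is within $o(1/Q_n)$ of an integer. It is therefore an integer. For $H\in\S_n$ we have $|d_H-c_H^n|\le2An<n^2$, so Lemma \ref{digits} gives $c_H^n=d_H$.

Consequently, every $H\in\S_n$ with $c_H^n\ne0$ is a proper initial segment of some $F\in\S_{n'}$ with $c_F^{n'}\ne0$. Repeating this along $\mathcal N$ would produce an infinite chain in $\S$. Hence all $c_H^n$ vanish for large $n\in\mathcal N$. Then $\beta_n\in\Z$, and so $\gamma\in\Z$.
\end{proof}

\begin{lemma}\label{finite}
Let $\K$ be an infinite set of positive integers, and let $\delta>0$. In any non-atomic ergodic dynamical system, there are a finite set $\K'\subset\K$ and a set $E$ with $m(E)\le5\delta$, such that $\max_{N\in\K'}\mu_N1_E\ge1-\delta$ outside a set of measure $2\delta$.
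\end{lemma}
\begin{proof}
Choose $N_1<N_2<\cdots$ in $\K$, with $J_{n_l-1}<N_l\le J_{n_l}$ and $n_{l+1}\ge n_l+2$, and with $M:=n_1-1$ large. Put $L=\lfloor M/2\rfloor$ and
$$F=\{n_1-1,n_1,\ n_2-1,n_2,\ \dots,\ n_L-1,n_L\}\in\S,\qquad\gamma=\gamma_F.$$
Let $n\in F$ and $H=F\cap[2,n]$. By (\ref{tail}), $|\gamma-\gamma_H|\le1/(nJ_nQ_n)$. Since $Q_n\gamma_H\in\Z$, (\ref{peak}) gives
$$\hat\nu_n(\gamma)e(jQ_n\gamma)=e(|H|/M)+O(1/M)\qquad(j\le J_n).$$
For $n=n_l-1$ and $n=n_l$ we have $|H|=2l-1$ and $|H|=2l$ respectively. So (\ref{blocks}) shows that $\hat\mu_{N_l}(\gamma)=e(2l/M)+o(1)$ as $M\to\infty$, uniformly in $l\le L$. For large $M$, Chebyshev's inequality then gives
$$\mu_{N_l}\{a:\|a\gamma-2l/M\|_\T\le\delta\}\ge1-\delta\qquad(l\le L).$$
Let $Z=\{y\in\Z:\|y\gamma\|_\T\le2\delta\}$. By Lemma \ref{digits}, the rational number $\gamma$ has denominator at least $M^2$. So for large $M$, the periodic set $Z$ has density at most $5\delta$. For each $x\in\Z$ there is an $l\le L$ with $\|x\gamma+2l/M\|_\T\le3/M\le\delta$, and for this $l$ we have $\mu_{N_l}(Z-x)\ge1-\delta$.

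Take a Rokhlin tower of measure at least $1-\delta$, whose height is a multiple of the period of $Z$ and exceeds $a_{N_L}/\delta$. Let $E$ be the union of the levels with index in $Z$, and let $\K'=\{N_1,\dots,N_L\}$. The required inequality holds on all but the top $a_{N_L}$ levels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sweep}]
Let $\K$ be the given subsequence, and assume $\epsilon<1$. For $r=1,2,\dots$, apply Lemma \ref{finite} to $\K\cap[r,\infty)$ with parameter $\delta_r$, obtaining $\K_r$ and $E_r$. Here $\delta_1=\epsilon/20$ and $\delta_{r+1}=\delta_r^2/(10|\K_r|)$. Almost every point lies in only finitely many $E_r$. Let $E$ consist of the points for which the last such $r$ exists and is odd. Then $m(E)<\epsilon$.

The set $E_r'=\bigcup_{s>r}E_s$ has measure at most $\delta_r^2/|\K_r|$. So $\max_{N\in\K_r}\mu_N1_{E_r'}\le\delta_r$ outside a set of measure $\delta_r$. Hence, outside a set of measure $3\delta_r$, some $N\in\K_r$ has $\mu_N1_{E_r\setminus E_r'}\ge1-2\delta_r$. The set $E_r\setminus E_r'$ is contained in $E$ for odd $r$, and is disjoint from $E$ for even $r$. The Borel-Cantelli lemma finishes the proof.
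\end{proof}

\section{Threshold Result: Square Summable Peaks}
In this section we prove Theorem \ref{threshold}, beginning with part (a). We use Lemma \ref{fill} again, with $\Z$ listed as $0,1,-1,2,\dots$, so that $|s_i|\le i$. Only the small pieces need a new argument.

Write $Uf=f\circ\tau$, and let $\Pi$ be the spectral measure of $U$ on $\T$. For a bounded function $\psi$ on $\T$, put $\psi[U]=\int\psi\,d\Pi$, so that $\mu f=\hat\mu[U]f$. Let
$$D_L^\theta(\gamma)=\frac1L\sum_{l=0}^{L-1}e(l(\gamma-\theta)).$$
We use the dominated ergodic theorem in the form $\|\varphi^*\|_2\le2\|\varphi\|_2$, where $\varphi^*=\sup_L\frac1L\sum_{l<L}U^l|\varphi|$. In the next two lemmas, the $u_i$ are any nonnegative functions with $g=\sum_iu_i\in L^2$.

\begin{lemma}\label{annuli}
Let $I_k$ be the open arc with center $\theta$ and radius $\delta_k$, where $\delta_1\le1/4$ and $\delta_{k+1}\le\delta_k/2$, and let $A_k=I_k\setminus I_{k+1}$. Let $v_k=\sum_{i\le N_{k-1}}\zeta_iu_i$, where $N_k$ is increasing and $|\zeta_i|\le1$. Then
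$$\sum_k\|\Pi(A_k)v_k\|_2^2\le C\|g\|_2^2.$$
\end{lemma}
\begin{proof}
With $t=\|\gamma-\theta\|_\T$, we have $|1_{I_k}(\gamma)-D^\theta_{\lceil1/\delta_k\rceil}(\gamma)|\le C\min(t/\delta_k,\delta_k/t)$. The squares of these bounds have a uniformly bounded sum over $k$. Since $|D_L^\theta[U]\Phi|\le\Phi^*$, it follows that
$$\big\|\sup_k|\Pi(I_k)\Phi|\big\|_2\le C\|\Phi\|_2\qquad(\Phi\in L^2).$$
Take $\Phi=\sum_{k\le K}\Pi(A_k)v_k$, and let $k(i)$ be the least $k$ with $N_{k-1}\ge i$. Then
$$\|\Phi\|_2^2=\sum_{k\le K}\langle v_k,\Pi(A_k)\Phi\rangle=\sum_{i\le N_{K-1}}\zeta_i\langle u_i,\Pi(I_{k(i)})\Phi\rangle\le\int g\,\sup_k|\Pi(I_k)\Phi|\,dm\le C\|g\|_2\|\Phi\|_2.$$
Since $\|\Phi\|_2^2=\sum_{k\le K}\|\Pi(A_k)v_k\|_2^2$, the lemma follows on letting $K\to\infty$.
\end{proof}

\begin{lemma}\label{trig}
Let $W(l)=\sum_{\theta\in\Theta}c(\theta)e(-l\theta)$, with $\Theta\subset\T$ finite, and put $\|W\|=(\sum_\theta|c(\theta)|^2)^{1/2}$. There is an integer $R(W)$, depending only on $W$, such that for any integers $s_i$,
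$$\Big\|\sup_{L\ge R(W)}\frac1L\sum_{l=0}^{L-1}\sum_i|W(l+s_i)|\,U^lu_i\Big\|_2\le8\|W\|\,\|g\|_2.$$
\end{lemma}
\begin{proof}
Assume $W\ne0$. Let $\omega=(\theta)_{\theta\in\Theta}\in\T^\Theta$, and let $Z$ be the closure of $\Z\omega$, with its Haar probability measure. The function $w(z)=|\sum_\theta c(\theta)e(-z_\theta)|$ satisfies $w(l\omega)=|W(l)|$ and $\|w\|_{L^2(Z)}=\|W\|$. The points $-r\omega$, $r\ge0$, are dense in $Z$. By uniform continuity, there is an $R=R(W)$ such that every $z\in Z$ admits an $r\in[0,R)$ with
\begin{equation}\label{almost}
\sup_{y\in Z}|w(y+z)-w(y-r\omega)|\le\|W\|.
\end{equation}
Put $P(x,z)=\sum_iu_i(x)w(z+s_i\omega)$. By Minkowski's inequality, $\|P\|_{L^2(X\times Z)}\le\|W\|\|g\|_2$. Let $P^*$ be its maximal function for the transformation $(x,z)\mapsto(\tau x,z+\omega)$. Choose $z$ with $\|P^*(\cdot,z)\|_2\le2\|W\|\|g\|_2$, and then choose $r$ as in (\ref{almost}). For $L\ge R$, the average in the lemma is
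$$\frac1L\sum_{l=0}^{L-1}P(\tau^lx,l\omega)\le\frac2{L+r}\sum_{l=0}^{L+r-1}P(\tau^{l-r}x,l\omega-r\omega)\le2P^*(\tau^{-r}x,z)+2\|W\|g^*(\tau^{-r}x).$$
Now take $L^2$ norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(a)]
The set $\{h>0\}$ is countable. After passing to a subsequence, we may assume that $\hat\mu_n(\theta)\to c(\theta)$ at each of its points. We keep the original function $h$, which bounds both $|c|$ and the new profile. Start with $N_0=0$, $\Theta_0=\emptyset$ and $\delta_0=1/2$. At stage $k$, make the following choices in order.
\begin{enumerate}
\item Put $\eta_k=2^{-k}/(N_{k-1}+1)$. Choose a finite set $\Theta_k\subset\{h>0\}$ which contains $\Theta_{k-1}$ and $\{h\ge\eta_k\}$, and satisfies $\sum_{\theta\notin\Theta_k}h(\theta)^2\le4^{-k}$. Let $W_k(l)=\sum_{\theta\in\Theta_k\setminus\Theta_{k-1}}c(\theta)e(-l\theta)$.
\item Choose $\delta_k\le\min(\delta_{k-1}/2,\ \eta_k/(N_{k-1}+1))$, and let $I_k(\theta)$ be the open arc of radius $\delta_k$ about $\theta$. Take $\delta_k$ so small that the arcs $I_k(\theta)$, $\theta\in\Theta_k$, are disjoint, and that $|\hat\mu_n|\le2h(\theta)$ on each of them for all large $n$. If $k>1$, require also that
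$$|\hat\nu_{k-1}-c(\theta)D^\theta_{L_{k-1}}|\le\eta_{k-1}\quad\text{on }I_k(\theta),\qquad\theta\in\Theta_{k-1}.$$
This is possible by continuity and step 4 of the previous stage.
\item Choose $L_k\ge R(W_k)$, larger than all earlier $L_j$, so that $|D^\theta_{L_k}|\le\eta_k/|\Theta_k|$ outside $I_k(\theta)$.
\item Choose $n_k>n_{k-1}$ so that $\nu_k:=\mu_{n_k}$ has the following properties. For $\theta\in\Theta_k$, we have $|\hat\nu_k(\theta)-c(\theta)|<\eta_k$, and $|\hat\nu_k|\le2h(\theta)$ on $I_k(\theta)$. Outside these arcs, $|\hat\nu_k|\le\eta_k$. The last property can be arranged because $h<\eta_k$ on the compact complement of the arcs.
\item Choose $N_k>N_{k-1}$ with $\nu_k(\Z\setminus B_{N_k})\le2^{-k}$.
\end{enumerate}
Put $A_k(\theta)=I_k(\theta)\setminus I_{k+1}(\theta)$ and
$$\psi_k^\theta=\big(\hat\nu_k-c(\theta)D_{L_k}^\theta\big)1_{A_k(\theta)}\qquad(\theta\in\Theta_k),$$
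so that $|\psi_k^\theta|\le3h(\theta)$. For $|s|\le N_{k-1}$ we have, uniformly in $\gamma$,
\begin{equation}\label{mult}
\hat\nu_k(\gamma)e(-s\gamma)=\sum_{\theta\in\Theta_k}e(-s\theta)\big(c(\theta)D^\theta_{L_k}(\gamma)+\psi_k^\theta(\gamma)\big)+O(\eta_k).
\end{equation}
Indeed, outside the arcs $I_k(\theta)$, both sides are $O(\eta_k)$. On $I_k(\theta)$, the other terms of the sum total $O(\eta_k)$, and $e(-s\gamma)=e(-s\theta)+O(\eta_k)$. Finally, the expression in parentheses equals $\hat\nu_k$ on $A_k(\theta)$, and is within $\eta_k$ of it on $I_{k+1}(\theta)$.

Apply Lemma \ref{fill} to $f\ge0$ at a height $\lambda_0$ to be chosen, so that $\|g\|_2^2\le\lambda_0\|f\|_1$. Let $v_k^\theta=\sum_{i\le N_{k-1}}e(-s_i\theta)u_i$. Since $f_i=U^{-s_i}u_i$, (\ref{mult}) gives
$$\nu_k\sum_{i\le N_{k-1}}f_i=X_k+Y_k+Z_k,$$
where
$$X_k=\sum_{j\le k}\frac1{L_k}\sum_{l=0}^{L_k-1}\sum_{i\le N_{k-1}}W_j(l+s_i)U^lu_i,\qquad Y_k=\sum_{\theta\in\Theta_k}\psi_k^\theta[U]v_k^\theta,$$
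and $\|Z_k\|_2\le C\eta_kN_{k-1}\|g\|_2\le C2^{-k}\|g\|_2$. By step 1, $\sum_j\|W_j\|\le\|h\|_2+1\le2\|h\|_2$. So Lemma \ref{trig} gives $\|\sup_k|X_k|\|_2\le16\|h\|_2\|g\|_2$. The terms of $Y_k$ are orthogonal, so Lemma \ref{annuli} gives
$$\sum_k\|Y_k\|_2^2\le9\sum_\theta h(\theta)^2\sum_k\|\Pi(A_k(\theta))v_k^\theta\|_2^2\le C\|h\|_2^2\|g\|_2^2.$$
Altogether,
\begin{equation}\label{small}
\Big\|\sup_k\nu_k\sum_{i\le N_{k-1}}f_i\Big\|_2^2\le C\|h\|_2^2\,\lambda_0\|f\|_1.
\end{equation}
Let $\nu_k'$ be the restriction of $\nu_k$ to $B_{N_k}$. By (\ref{full}), $\nu_k'r_{N_k}=0$ outside $\{g=\lambda_0\}$. So outside that set,
$$\nu_kf\le\nu_k\sum_{i\le N_{k-1}}f_i+\Big(\nu_k\sum_{N_{k-1}<i\le N_k}f_i+(\nu_k-\nu_k')f\Big).$$
The $L^1$ norms of the terms in parentheses sum to at most $2\|f\|_1$. With (\ref{small}), this gives
$$m\{\sup_k\nu_kf>\lambda\}\le\Big(\frac1{\lambda_0}+\frac4\lambda+\frac{C\|h\|_2^2\lambda_0}{\lambda^2}\Big)\|f\|_1.$$
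The choice $\lambda_0=\lambda/\|h\|_2$ proves the maximal inequality.

It remains to prove a.e. convergence for $\varphi\in L^2$ when $m(X)=1$. For each $\theta$, the sets $A_k(\theta)$ are disjoint. So (\ref{mult}) with $s=0$ shows that $\nu_k\varphi$ differs from
$$\sum_{j\le k}\frac1{L_k}\sum_{l=0}^{L_k-1}W_j(l)U^l\varphi$$
by functions whose $L^2$ norms are square summable in $k$. For each $j$, the inner average converges a.e. as $k\to\infty$, by Birkhoff's theorem for products of $\tau$ with rotations. By Lemma \ref{trig}, its supremum over $k\ge j$ has norm at most $8\|W_j\|\|\varphi\|_2$. These suprema thus have an a.e. finite sum, and dominated convergence applies to the sum over $j$.
\end{proof}

The example for part (b) is a Riesz product whose peaks drift toward their limiting positions without ever covering them. The exponent 2 enters as it does in the classical criterion for a Riesz product to be singular.

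\begin{proof}[Proof of Theorem \ref{threshold}(b)]
Choose integers $d_1<d_2<\cdots$ so that $\Psi(t)\le4^{-i}t^2$ for $t\le d_i^{-1/2}$. Divide the positive integers into consecutive blocks of lengths $d_1,d_2,\dots$, and put $\beta_l=d_i^{-1/2}$ for $l$ in the $i$th block. Fix a transcendental number $b\in(0,1/10)$, and set
$$\gamma_{n,l}=b^{l^2}+b^{n^2+l}\quad(1\le l\le n),\qquad w_n=b^{n^2+n+1}.$$
The exponents $l^2$ and $n^2+l$ are all distinct. We will use the following elementary fact about finite sums with integer digits $|\xi_p|\le2$:
\begin{equation}\label{sep}
\text{if }\xi_p\ne0\text{ for some }p\le n^2+n,\quad\text{then}\quad\Big\|\sum_{p\ge1}\xi_pb^p\Big\|_\T\ge\tfrac79\,b^{n^2+n}>2w_n.
\end{equation}
Let $\rho_n$ be the probability measure on $\Z$ with $\hat\rho_n(\gamma)=\max(0,1-\|\gamma\|_\T/w_n)$, and define
$$\mu_n(x)=\rho_n(x)\prod_{l\le n}(1+\beta_l\cos2\pi\gamma_{n,l}x)\ge0.$$
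Then
$$\hat\mu_n(\gamma)=\sum_{c\in\{-1,0,1\}^n}\alpha(c)\,\hat\rho_n\Big(\gamma-\sum_lc_l\gamma_{n,l}\Big),\qquad\alpha(c):=\prod_l(\beta_l/2)^{|c_l|}.$$
Call the terms of this sum \emph{bumps}. By (\ref{sep}), the bumps of a given $\hat\mu_n$ have disjoint supports, so $\mu_n$ is a probability measure. Inspecting the digits in positions $n^2+l$, we see that the bumps with $c\ne0$ have disjoint supports even as $n$ varies. Hence (\ref{mean}) holds.

Regard each $c$ as a finitely supported infinite sequence. For fixed $c$, the corresponding bump has height $\alpha(c)$ and shrinks to the point $\sum_lc_lb^{l^2}$ as $n\to\infty$. These points are distinct. Since $\beta_l\to0$, only finitely many $c$ have $\alpha(c)$ above any given positive number. So $h$ equals $\alpha(c)$ at the point $\sum_lc_lb^{l^2}$, and vanishes at all other points. Group the $c\ne0$ according to the block containing their last nonzero entry. This gives
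$$\sum_{\gamma\ne0}\Psi(h(\gamma))\le\sum_i4^{-i}\prod_{l\le d_1+\dots+d_i}(1+\beta_l^2/2)\le\sum_i4^{-i}e^{i/2}<\infty.$$

Now fix a subsequence. Given $K$, let $d=d_1+\dots+d_{K^2}$, so that $\sum_{l\le d}\beta_l^2=K^2$. Take any terms $n_1<\dots<n_K$ of the subsequence with $n_1\ge d$, and put
$$\varphi(x)=\prod_{l\le d}\Big(1+\frac1K\sum_{k=1}^K\cos2\pi\gamma_{n_k,l}x\Big)\ge0\qquad(x\in\Z).$$
The frequencies of $\varphi$ have the form $\xi=\sum_{l\le d}c_l\gamma_{n_{k(l)},l}$, with coefficient $\prod_l(2K)^{-|c_l|}$. Suppose that $\xi$ lies in the support of the bump of $\hat\mu_{n_k}$ indexed by $c'$. Apply (\ref{sep}) to $\xi-\sum_lc_l'\gamma_{n_k,l}$. The digits in positions $l^2$ force $c'=c$. The digits in positions $n_k^2+l$ then force $k(l)=k$ whenever $c_l\ne0$. In that case $\xi$ is the center of the bump, and $\hat\mu_{n_k}(\xi)=\alpha(c)$. Therefore, with $\Z$ acting on itself,
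$$\mu_{n_k}\varphi(x)=\prod_{l\le d}\Big(1+\frac{\beta_l}{2K}\cos2\pi\gamma_{n_k,l}x\Big).$$
Since $b$ is transcendental, the $Kd$ numbers $\gamma_{n_k,l}$ and the number 1 are linearly independent over $\Q$. By Weyl's theorem, $\varphi$ has mean 1. Moreover, for $x$ uniform in a long interval, the $K$ values $\mu_{n_k}\varphi(x)$ converge in joint distribution to independent copies of
$$Y=\prod_{l\le d}(1+z_l),\qquad z_l=\frac{\beta_l}{2K}\cos2\pi t_l,$$
where the $t_l$ are independent and uniform on $\T$. We have $\log Y\ge\sum_lz_l-\sum_lz_l^2\ge\sum_lz_l-\frac14$. The sum $\sum_lz_l$ has mean 0 and variance $\frac18$, and its terms are bounded by $1/(2K)$. By the central limit theorem, for each fixed $t$, the probability that $Y>t$ stays bounded away from 0 as $K\to\infty$. Hence, given $t$ and $\delta>0$, we can choose $K$ so that
$$\{x\in\Z:\max_{k\le K}\mu_{n_k}\varphi(x)>t+1\}$$
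has lower density greater than $1-\delta$.

In the given system, take a very tall Rokhlin tower of measure at least $1-\delta$. Let $F$ equal $\varphi(x)$ on level $x$, and 0 off the tower. Since $\varphi$ is bounded, truncating the $K$ measures to a large finite set changes each $\mu_{n_k}\varphi$ by less than 1. So if the tower is tall enough, then $\|F\|_1\le2$, and $\max_{k\le K}\mu_{n_k}F>t$ outside a set of measure $3\delta$. Let $F_r$ be such a function for $t=4^r$ and $\delta=2^{-r}$, built from indices larger than $r$. By positivity and the Borel-Cantelli lemma, $f=\sum_r2^{-r}F_r\in L^1$ has the required property.
\end{proof}

\begin{remark}
The example just constructed is good in $L^2$. Disjointness of the bumps gives $\sum_n|\hat\mu_n-\hat\rho_n|^2\le1$, and $\sum_n|\hat\rho_n-D^0_{\lceil1/w_n\rceil}|^2$ is bounded as in the proof of Lemma \ref{annuli}. By Birkhoff's theorem, the whole sequence $\mu_nf$ therefore converges a.e. for every $f\in L^2$. So even (\ref{mean}) together with a pointwise ergodic theorem in $L^2$ does not produce a good subsequence in $L^1$.
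\end{remark}

\begin{thebibliography}{99}
\bibitem{ABJ} M. Akcoglu, A. Bellow, R. L. Jones, V. Losert, K. Reinhold-Larsson and M. Wierdl, The strong sweeping out property for lacunary sequences, Riemann sums, convolution powers, and related matters, \emph{Ergodic Theory Dynam. Systems} 16 (1996).
\bibitem{BJR} A. Bellow, R. L. Jones and J. Rosenblatt, Almost everywhere convergence of weighted averages, \emph{Math. Ann.} 293 (1992).
\bibitem{BKHS} P. Bikram, S. Kundu, Hariharan G and D. Saha, Pointwise ergodic theorems along Reiter sequences on locally compact groups, arXiv:2610.16580.
\bibitem{Bou} J. Bourgain, On the maximal ergodic theorem for certain subsets of the integers, \emph{Israel J. Math.} 61 (1988).
\bibitem{Buf} A. I. Bufetov, Convergence of spherical averages for actions of free groups, \emph{Ann. of Math.} 155 (2002).
\bibitem{CO} R. V. Chacon and D. S. Ornstein, A general ergodic theorem, \emph{Illinois J. Math.} 4 (1960).
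\bibitem{CXZ} U. Chakraborty, R. Xia and J. Zacharias, Ergodic average dominance for unimodular amenable groups, arXiv:2512.12894.
\bibitem{MC} M. Christ, Weak type $(1,1)$ bounds for rough operators, \emph{Ann. of Math.} 128 (1988).
\bibitem{CF} C. Fefferman, Inequalities for strongly singular convolution operators, \emph{Acta Math.} 124 (1970).
\bibitem{HP} A. E. Holroyd and Y. Peres, Extra heads and invariant allocations, \emph{Ann. Probab.} 33 (2005).
\bibitem{LaV} P. LaVictoire, Pointwise convergence for subsequences of weighted averages, \emph{Colloq. Math.} 124 (2011); numbering follows arXiv:0911.3927.
\bibitem{LaV2} P. LaVictoire, Universally $L^1$-bad arithmetic sequences, \emph{J. Anal. Math.} 113 (2011).
\bibitem{Lin} E. Lindenstrauss, Pointwise theorems for amenable groups, \emph{Invent. Math.} 146 (2001).
\bibitem{NOT} F. Nazarov, R. Oberlin and C. Thiele, A Calder\'on-Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain, \emph{Math. Res. Lett.} 17 (2010).
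\bibitem{NS} A. Nevo and E. M. Stein, A generalization of Birkhoff's pointwise ergodic theorem, \emph{Acta Math.} 173 (1994).
\bibitem{Sch} J. Schreier, Ein Gegenbeispiel zur Theorie der schwachen Konvergenz, \emph{Studia Math.} 2 (1930).
\bibitem{STW} A. Seeger, T. Tao and J. Wright, Singular maximal functions and Radon transforms near $L^1$, \emph{Amer. J. Math.} 126 (2004).
\bibitem{Tao} T. Tao, Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group, \emph{Forum Math. Sigma} 3 (2015); arXiv:1505.04725.
\end{thebibliography}

\end{document}
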